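\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\T}{T^{(m)}}
\newcommand{\Ib}{I^{(m)}}
\newcommand{\Qb}{Q^{(m)}}
\newcommand{\e}{e^{(m)}_x}

\begin{document}

\title[Berezin-Toeplitz quantization without kernel asymptotics]
{Identification of the Berezin-Toeplitz star-product without kernel
asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Karabegov and Schlichenmaier
which identifies the Berezin-Toeplitz star-product of a quantizable
compact K\"ahler manifold and the asymptotic expansions of its Berezin
transform and twisted product. The existence of the star-product is
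proved at the same time. The left multiplication operators of a formal
star-product are made to act on sections of the powers of the quantum
line bundle, and their adjoints are shown to preserve holomorphic
sections asymptotically. The only analytic tools are the Cauchy
inequalities and the Kodaira-H\"ormander estimate for $\db$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A deformation quantization in the sense of \cite{BFFLS} is a formal
associative deformation of the product of functions. On a K\"ahler
manifold $(M,\omega_{-1})$ there is an algebraic and an analytic way to
obtain deformations adapted to the complex structure.

The algebraic way leads to the star-products with separation of
variables \cite{Kar1}, \cite{BW}. Karabegov \cite{Kar1} constructed all
of them and labelled them by formal closed $(1,1)$-forms, their
classifying forms.

The analytic way goes back to Berezin \cite{Ber}. If $M$ is compact and
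carries a quantum line bundle $L$, every function $f$ defines Toeplitz
operators $\T_f$ on the holomorphic sections of $L^m$. By the work of
Bordemann, Meinrenken and Schlichenmaier \cite{BMS} and of
Schlichenmaier \cite{Sch} (see also \cite{Gui}), which rests on the
theory of Boutet de Monvel and Guillemin \cite{BG}, there is a unique
star-product $\star^{BT}=\sum\nu^jC_j$ such that
\begin{equation}\label{E:bt}
\Bigl\|\T_f\T_g-\sum_{j<r}m^{-j}\,\T_{C_j(f,g)}\Bigr\|=O(m^{-r})
\end{equation}
for all $f,g\in C^\infty(M)$ and $r\geq1$.

Karabegov and Schlichenmaier \cite{KS} connected the two constructions.
They proved that $\star^{BT}$ is differential and that its opposite is
the star-product with separation of variables classified by
\begin{equation}\label{E:form}
\tilde\omega=-\frac1\nu\,\omega_{-1}+\omega_{can},
\end{equation}
where $\omega_{can}$ is the curvature form of the canonical bundle. They
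deduced this from their central result \cite[Theorem 5.9]{KS}, which
says that the Berezin transform $\Ib$ and the twisted product $\Qb$ have
complete asymptotic expansions, given by formal operations $I$ and $Q$
determined by $\tilde\omega$. Their proof uses the description of the
Szeg\"o kernel by Boutet de Monvel and Sj\"ostrand \cite{BS}, Zelditch's
theorem \cite{Zel}, almost analytic extensions, stationary phase with a
complex phase, and formal trace densities.

Other approaches to the symbol calculus are due to Charles \cite{Ch1}
and to Ma and Marinescu \cite{MM1}, \cite{MM2}; see \cite{ILMM} for a
recent account. The Szeg\"o kernel can be avoided by combining the
direct construction of the Bergman kernel by Berman, Berndtsson and
Sj\"ostrand \cite{BBS} with the calculus of \cite{Ch1} or \cite{Ch2}.
In all of these approaches one first needs a complete off-diagonal
expansion of the Bergman kernel, and then expands the integrals which
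compose such kernels.

In this article we prove \eqref{E:bt}, the identification
\eqref{E:form}, and the expansions of $\Ib$ and $\Qb$ without expanding
any kernel or integral. We start from the formal star-product $\star'$
whose opposite is classified by \eqref{E:form}. The form $\tilde\omega$
has a local potential $\Psi$ such that, for $\nu=1/m$, the function
$e^\Psi$ is the weight in the scalar product of sections of $L^m$. By
associativity the operator $g\mapsto f\star'g$ commutes with right
star-multiplications. Among these are the multiplications by holomorphic
functions, so the operator acts on sections of $L^m$. Among them are
also the operators $e^{-\Psi}\circ\p/\p z^k\circ e^{\Psi}$, whose
adjoints are $-\p/\p\bar z^k$. Hence the adjoint of left
star-multiplication formally preserves holomorphic sections. After
truncation of the formal series this gives \eqref{E:bt}. The expansions
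of $\Ib$ and $\Qb$ then follow from \eqref{E:bt} by induction on the
order.

The closest earlier work known to us is that of Chan, Leung, Li and Yau
\cite{CLLY}. They approximate a single Toeplitz operator by differential
operators, which they construct from Fedosov connections on Weyl and
Bargmann-Fock bundles. To do so they prove orthogonality relations
extending Tuynman's lemma \cite{Tuy}, bound the derivatives of
holomorphic sections, and apply H\"ormander's estimate. They quote
\eqref{E:bt} and \eqref{E:form} as known. Our
Proposition~\ref{P:key} is an estimate of the same kind as theirs, and
its proof has the same two analytic steps. What we add is the choice of
the approximating operator as the adjoint of a left star-multiplication.
This choice requires no Fedosov construction, makes the orthogonality
automatic, and yields the product formula at once. The deduction of the
expansions of $\Ib$ and $\Qb$ from the product formula is our second
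ingredient. It adapts the induction by which formal integrals are shown
to be unique in \cite[Proposition 3.1]{KS}. A different, purely formal
link between differential operators on $L^m$ and $\star^{BT}$ was found
in \cite{Kar4}.

Section~\ref{S:sep} contains the formal algebra, and
Section~\ref{S:sym} the symbols and some standard estimates. The product
formula is proved in Section~\ref{S:prod} and the expansions of $\Ib$
and $\Qb$ in Section~\ref{S:ber}. The identification is completed in
Section~\ref{S:id}.

\section{Star-products with separation of variables}\label{S:sep}

Throughout, $(M,\omega_{-1})$ is a compact K\"ahler manifold of complex
dimension $n$ with symplectic volume $\Omega$, and $(L,h)$ is a quantum
line bundle on it. A \emph{chart} is a contractible open set $U$ with
holomorphic coordinates $z^k$ and a holomorphic frame $\tau$ of $L$. We
write $\p_k=\p/\p z^k$ and $\db_k=\p/\p\bar z^k$. On a chart define real
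functions $\varphi$ and $\theta$ by
\[
|\tau|_h^2=e^{-\varphi},\qquad \Omega=e^{\theta}d\lambda,
\]
where $d\lambda$ is Lebesgue measure. We use the conventions of
\cite{KS}, in which $\Phi$ is called a potential of the form
$-i\p\db\Phi$. Thus $\varphi$ is a potential of $\omega_{-1}$, the
matrix $(\p_k\db_l\varphi)$ is positive definite, and $\theta$ is a
potential of $\omega_{can}$. The form \eqref{E:form} has the potential
\[
\Psi=-\frac1\nu\,\varphi+\theta .
\]

We recall the two algebraic results which are needed to state the
theorem of \cite{KS}. A differential star-product $*$ with unit $1$ on a
pseudo-K\"ahler manifold $(M,\gamma_{-1})$ has \emph{separation of
variables} if $a*u=au$ and $u*b=ub$ for all locally defined holomorphic
$a$, antiholomorphic $b$ and smooth $u$. By \cite{Kar1}, such products
correspond bijectively to the series
$\gamma=\nu^{-1}\gamma_{-1}+\gamma_0+\nu\gamma_1+\cdots$ of closed
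$(1,1)$-forms. The product with classifying form $\gamma$ satisfies
\[
(\p_k\Phi)*u=\p_ku+(\p_k\Phi)u
\]
for every local potential $\Phi$ of $\gamma$.

The \emph{formal Berezin transform} of $*$ is the formal differential
operator $I=\sum_{j\geq0}\nu^jI_j$, $I_0=1$, determined by $I(ab)=b*a$
for $a,b$ as above. In particular $Ia=a$ and $Ib=b$. The \emph{dual}
product $(f,g)\mapsto I^{-1}(Ig*If)$ is a star-product with separation
of variables on $(M,-\gamma_{-1})$, and its own dual is $*$ (see
\cite{Kar3} and \cite[Section 2]{Kar4}).

From now on $\tilde\star$ is the star-product with separation of
variables on $(M,-\omega_{-1})$ classified by \eqref{E:form}, $\star$ is
its dual, and $I$ is the formal Berezin transform of $\star$. We
\emph{define} bidifferential operators $C_j$ as the coefficients of the
product opposite to $\tilde\star$,
\[
f\star'g=g\mathbin{\tilde\star}f=\sum_{j\geq0}\nu^jC_j(f,g).
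\]
No relation between them and Toeplitz operators is assumed. The
\emph{formal twisted product} $Q=\sum\nu^jQ_j$ is
\begin{equation}\label{E:Q}
Q(f,g)=If\star Ig=I(f\star'g).
\end{equation}
For holomorphic $a$ and antiholomorphic $b$ we have locally
\begin{equation}\label{E:rules}
u\star'a=au,\qquad b\star'u=bu,\qquad
u\star'\p_k\Psi=(\p_k+\p_k\Psi)u .
\end{equation}

The next lemma is the usual recursion for a left multiplication operator
(cf.\ \cite{Kar1}). In commutators, functions such as $\p_k\varphi$
stand for multiplication operators.

\begin{lemma}\label{L:alg}
Let $f\in C^\infty(M)$ and $A_j=C_j(f,\cdot\,)$. Then $A_0=f$, and
$A_j1=0$ for $j\geq1$. On a chart, $A_j$ commutes with multiplication by
holomorphic functions, and
\begin{equation}\label{E:rec}
[A_{j+1},\p_k\varphi]=[A_j,\p_k+\p_k\theta].
\end{equation}
Both $A_j$ and $[A_j,\p_k+\p_k\theta]$ have order at most $j$ and
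contain only the derivatives $\db_1,\dots,\db_n$.
\end{lemma}

\begin{proof}
The first assertion holds because $C_0(f,g)=fg$ and $f\star'1=f$. By
associativity and \eqref{E:rules}, the operator $\sum\nu^jA_j$ commutes
with holomorphic functions and with
$\p_k+\p_k\theta-\nu^{-1}\p_k\varphi$. The latter gives \eqref{E:rec}.
Since $A_j$ commutes with all $z^k$, it contains only antiholomorphic
derivatives. So does $[A_j,\p_k+\p_k\theta]$, and its order does not
exceed that of $A_j$.

Suppose that $A_j$ has order at most $j$ but $A_{j+1}$ has order
$d>j+1$, with principal part $P(z,\db)$, where $P(z,\zeta)$ is
homogeneous of degree $d$ in $\zeta$. The terms of order $d-1$ in
\eqref{E:rec} give $\sum_l(\p_k\db_l\varphi)\,\p P/\p\zeta_l=0$ for all
$k$. The matrix $(\p_k\db_l\varphi)$ is invertible, so $P=0$, a
contradiction. The bound on the order follows by induction.
\end{proof}

\section{Holomorphic sections, coherent states, and symbols}
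\label{S:sym}

On a chart we identify sections of $L^m$ with functions by means of the
frame $\tau^m$. Put $\Psi_m=-m\varphi+\theta$. If one of two sections
$u,v$ has compact support in the chart, their scalar product is
\[
\langle u,v\rangle=\int_Uu\bar v\,e^{\Psi_m}d\lambda .
\]
Introduce the commuting operators
$\delta_k=e^{-\Psi_m}\circ\p_k\circ e^{\Psi_m}=\p_k+\p_k\Psi_m$.
Integration by parts gives the formal adjoints
\begin{equation}\label{E:adj}
\delta_k^*=-\db_k,\qquad \db_k^{\,*}=-\delta_k .
\end{equation}

Let $H_m$ be the space of holomorphic sections of $L^m$ and $B_m$ the
orthogonal projector onto it. The Toeplitz operator with contravariant
symbol $f\in C^\infty(M)$ acts in $H_m$ by $\T_fs=B_m(fs)$. Its adjoint
is $\T_{\bar f}$, and $\|\T_f\|\leq\sup|f|$.

In what follows $m$ is sufficiently large, and $C,c$ denote positive
constants which depend neither on $m$ nor on the sections involved. The
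one global analytic result that we use is the Kodaira-H\"ormander
estimate (see \cite{Hor} and \cite[Section 1.5]{MM1}): for all smooth
sections $u$ of $L^m$,
\begin{equation}\label{E:hor}
\|u-B_mu\|\leq Cm^{-1/2}\|\db u\| .
\end{equation}
Recall the reason. The Bochner-Kodaira-Nakano inequality bounds the
$\db$-Laplacian on $L^m$-valued $(0,1)$-forms from below by $cm$. As
$\db$ maps an eigensection with nonzero eigenvalue to an eigenform with
the same eigenvalue, the same bound holds on $H_m^\perp$.

We also need the Cauchy inequalities on balls of radius $m^{-1/2}$, in
the following standard form.

\begin{lemma}\label{L:cauchy}
Let $K$ be a compact subset of a chart $U$ and $\alpha$ a multi-index.
For all holomorphic functions $t$ on $U$ and all $y\in K$,
\begin{equation}\label{E:point}
|\delta^\alpha t(y)|^2e^{\Psi_m(y)}\leq
Cm^{n+|\alpha|}\int_{|z-y|<m^{-1/2}}|t|^2e^{\Psi_m}d\lambda .
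\end{equation}
Consequently, for $t\in H_m$,
\begin{equation}\label{E:bern}
\int_K|\delta^\alpha t|^2e^{\Psi_m}d\lambda\leq Cm^{|\alpha|}\|t\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $z=y+w/\sqrt m$, $|w|<1$, and write
\[
\Psi_m(z)=\Psi_m(y)+\ell(w)+\overline{\ell(w)}+\rho(w),
\]
where $\ell$ is complex linear and $\rho(0)=0$, $d\rho(0)=0$. The
derivatives of $\rho$ of order $j\geq2$ are $O(m^{1-j/2})$. Hence $\rho$
and each of its derivatives are bounded on the unit ball, uniformly in
$m$ and $y$. The function $F(w)=t(z)e^{\ell(w)}$ is holomorphic. Since
$e^{\bar\ell}$ commutes with $\p_w$,
\[
\delta^\alpha t(y)=m^{|\alpha|/2}\,\p_w^\alpha(e^\rho F)(0).
\]
By the Leibniz rule and the Cauchy inequalities for $F$,
\[
|\delta^\alpha t(y)|^2\leq
Cm^{|\alpha|}\int_{|w|<1}|F|^2e^\rho\,d\lambda(w).
\]
As $|F|^2e^\rho=|t(z)|^2e^{\Psi_m(z)-\Psi_m(y)}$, this is
\eqref{E:point}. To get \eqref{E:bern}, integrate over $y\in K$ and use
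Fubini's theorem; a ball of radius $m^{-1/2}$ has volume $O(m^{-n})$.
\end{proof}

Fix $x\in M$ and a chart $U$ which is a coordinate ball centred at $x$.
Multiplying the frame by the exponential of a holomorphic quadratic
polynomial and shrinking $U$, we arrange that $\varphi(x)=0$ and
$\varphi\geq c|z|^2$ on $U$. Fix also a real function
$\chi\in C_0^\infty(U)$ equal to $1$ near $x$. The \emph{coherent state}
$\e\in H_m$ is defined by $\langle s,\e\rangle=s(x)$ for $s\in H_m$. A
crude lower bound for its norm will suffice. It comes from the simplest
case of the peak section argument of \cite{Tian}.

\begin{lemma}\label{L:coh}
Let $V\subset U$ be a fixed ball centred at $x$. For all smooth sections
$u$ of $L^m$ on $M$ which are holomorphic on $V$,
\begin{equation}\label{E:repr}
|u(x)-\langle u,\e\rangle|\leq Cm^{n/2}\|u-B_mu\| .
\end{equation}
Moreover, $\|\e\|\geq c$.
\end{lemma}

\begin{proof}
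The section $u-B_mu$ is holomorphic on $V$ and takes the value
$u(x)-\langle u,\e\rangle$ at $x$. So \eqref{E:repr} follows from
\eqref{E:point} on $V$ with $\alpha=0$ and $y=x$.

Now take $u=\chi\tau^m$. Then $\|u\|\leq C$ since $\varphi\geq0$, and
$\|\db u\|\leq Ce^{-cm}$ since $\varphi$ has a positive minimum on the
support of $\db\chi$. By \eqref{E:hor} and \eqref{E:repr},
$\langle u,\e\rangle\to1$. The Cauchy-Schwarz inequality gives
$\|\e\|\geq c$.
\end{proof}

The \emph{covariant symbol} of an operator $S$ in $H_m$ is given by
\[
\sigma(S)(x)=\langle S\e,\e\rangle/\|\e\|^2 .
\]
It is independent of the frame, and $|\sigma(S)|\leq\|S\|$. The
\emph{Berezin transform} and the \emph{twisted product} are
\[
\Ib f=\sigma\bigl(\T_f\bigr),\qquad
\Qb(f,g)=\sigma\bigl(\T_f\T_g\bigr).
\]

\section{Asymptotic expansion of the product of Toeplitz operators}
\label{S:prod}

Fix $f\in C^\infty(M)$ and an integer $N\geq0$. Consider the truncated
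left multiplication operator
\begin{equation}\label{E:A}
A=\sum_{j=0}^Nm^{-j}A_j,\qquad A_j=C_j(f,\cdot\,).
\end{equation}
By Lemma~\ref{L:alg} it commutes with the transition functions of $L^m$.
Therefore the local formula $A(u\tau^m)=(Au)\tau^m$ defines a global
differential operator on the smooth sections of $L^m$, denoted by the
same letter. By the same lemma,
\begin{equation}\label{E:As}
A(gs)=(Ag)s\quad\text{and}\quad As=fs
\qquad\text{for } g\in C^\infty(M),\ s\in H_m .
\end{equation}
Let $A^*$ be the formal adjoint of $A$ on sections. It almost preserves
$H_m$.

\begin{proposition}\label{P:key}
For all $t\in H_m$,
\[
\|(1-B_m)A^*t\|\leq Cm^{-(N+1)/2}\|t\| .
\]
\end{proposition}

\begin{proof}
We work on a chart. By \eqref{E:rec} and $[A_0,\p_k\varphi]=0$, the
commutator of $A$ with $\delta_k=\p_k+\p_k\theta-m\p_k\varphi$
telescopes:
\[
[A,\delta_k]=m^{-N}[A_N,\p_k+\p_k\theta]
=m^{-N}\sum_{|\alpha|\leq N}\db^{\,\alpha}\circ c_{k\alpha}.
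\]
Here we have used the last assertion of Lemma~\ref{L:alg} and moved the
coefficients to the right. The smooth functions $c_{k\alpha}$ do not
depend on $m$. By \eqref{E:adj}, the adjoint of the left-hand side is
$A^*\db_k-\db_kA^*$. Since $\db_kt=0$, taking adjoints gives
\[
\db_kA^*t=-m^{-N}\sum_{|\alpha|\leq N}(-1)^{|\alpha|}\,
\overline{c_{k\alpha}}\;\delta^\alpha t .
\]
Cover $M$ by finitely many compact subsets of charts and apply
\eqref{E:bern} on each. We obtain $\|\db A^*t\|\leq Cm^{-N/2}\|t\|$, and
\eqref{E:hor} completes the proof.
\end{proof}

\begin{theorem}\label{T:prod}
The coefficients $C_j$ of $\star'$ satisfy \eqref{E:bt} for all
$f,g\in C^\infty(M)$ and $r\geq1$.
\end{theorem}

\begin{proof}
Let $s,t\in H_m$. By \eqref{E:As} we have $A(gs)=(Ag)s$ and
$AB_m(gs)=f\,\T_gs$. Hence
\[
\bigl\langle\bigl(\T_{Ag}-\T_f\T_g\bigr)s,t\bigr\rangle
=\langle A(1-B_m)(gs),t\rangle
=\langle gs,(1-B_m)A^*t\rangle .
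\]
Proposition~\ref{P:key} now gives
\[
\Bigl\|\T_f\T_g-\sum_{j=0}^Nm^{-j}\,\T_{C_j(f,g)}\Bigr\|
\leq Cm^{-(N+1)/2}\sup|g| .
\]
Take $N=2r-1$. The terms with $r\leq j\leq N$ have norm $O(m^{-r})$ and
may be dropped.
\end{proof}

\section{Asymptotics of the Berezin transform and the twisted product}
\label{S:ber}

Fix $x\in M$, with the chart and the cut-off function $\chi$ chosen in
Section~\ref{S:sym}. Let $J$ be the set of functions in $C^\infty(M)$
which are holomorphic near $x$ and vanish at $x$. Call a pair $(f,g)$ of
smooth functions \emph{null} if $f\in J$ or $\bar g\in J$.

Every $u\in C^\infty(M)$ is a constant plus a finite sum of products
$fg$ of null pairs. Indeed, by Taylor's formula
$u=u(x)+\sum_k(z^ku_k+v_k\bar z^k)$ on $U$ with smooth $u_k,v_k$, so
that on $M$
\begin{multline}\label{E:taylor}
u=u(x)+(1-\chi^2)\bigl(u-u(x)\bigr)\\
+\sum_k(\chi z^k)(\chi u_k)+\sum_k(\chi v_k)\overline{(\chi z^k)},
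\end{multline}
and $1-\chi^2$ and $\chi z^k$ belong to $J$.

\begin{lemma}\label{L:null}
If $(f,g)$ is null, then $Q(f,g)(x)=0$, and $\Qb(f,g)(x)=O(m^{-r})$ for
every $r$.
\end{lemma}

\begin{proof}
Let $a\in J$. Near $x$ we have $Q(a,g)=a\star Ig=a\,Ig$ and
$Q(f,\bar a)=If\star\bar a=\bar a\,If$. Both vanish at $x$.

Let $A$ be the operator \eqref{E:A} associated with the function
$\bar a$, and let $V\subset U$ be a ball centred at $x$ on which $a$ is
holomorphic. By \eqref{E:rules}, $A$ is multiplication by $\bar a$ on
$V$. So for $t\in H_m$ the section $A^*t$ equals $at$ on $V$; it is
holomorphic there and vanishes at $x$. By \eqref{E:As}, \eqref{E:repr}
and Proposition~\ref{P:key},
\[
\bigl|\langle t,\T_{\bar a}\e\rangle\bigr|
=\bigl|\langle A^*t,\e\rangle\bigr|\leq Cm^{(n-N-1)/2}\|t\| .
\]
Since $N$ is arbitrary and $\|\e\|\geq c$, the quotient
$\|\T_{\bar a}\e\|/\|\e\|$ is $O(m^{-r})$ for every $r$. Finally,
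\[
|\Qb(f,g)(x)|\leq
\frac{\|\T_{\bar f}\e\|}{\|\e\|}\cdot\frac{\|\T_g\e\|}{\|\e\|}.
\]
Both factors are bounded, and for a null pair one of them is such a
quotient.
\end{proof}

We can now prove the central theorem of \cite{KS}.

\begin{theorem}\label{T:central}
Let $I$ and $Q$ be the formal Berezin transform and the formal twisted
product of the star-product $\star$ whose dual is classified by
\eqref{E:form}. For all $f,g\in C^\infty(M)$, $x\in M$ and $r\geq1$, the
remainders
\begin{align*}
R_r(f)&=(\Ib f)(x)-\sum_{j<r}m^{-j}(I_jf)(x),\\
S_r(f,g)&=\Qb(f,g)(x)-\sum_{j<r}m^{-j}Q_j(f,g)(x)
\end{align*}
are $O(m^{-r})$ as $m\to\infty$.
\end{theorem}

\begin{proof}
Taking covariant symbols in Theorem~\ref{T:prod} we get
\[
\Qb(f,g)(x)=\sum_{j<r}m^{-j}\bigl(\Ib C_j(f,g)\bigr)(x)+O(m^{-r}).
\]
By \eqref{E:Q}, $Q_i(f,g)=\sum_{j\leq i}I_{i-j}C_j(f,g)$. Therefore
\[
S_r(f,g)=\sum_{j<r}m^{-j}R_{r-j}\bigl(C_j(f,g)\bigr)+O(m^{-r}).
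\]
We argue by induction on $r$. Assume that $R_i(u)=O(m^{-i})$ for all
$u\in C^\infty(M)$ and $1\leq i<r$; for $r=1$ nothing is assumed. Then
the terms with $j\geq1$ are $O(m^{-r})$, so for all $f,g$
\begin{equation}\label{E:step}
S_r(f,g)=R_r(fg)+O(m^{-r}).
\end{equation}
If $(f,g)$ is null, the left-hand side is $O(m^{-r})$ by
Lemma~\ref{L:null}, and hence $R_r(fg)=O(m^{-r})$. The functional $R_r$
is linear, and $R_r(1)=0$ because $\Ib1=I1=1$. By \eqref{E:taylor},
$R_r(u)=O(m^{-r})$ for every $u$, which completes the induction step.
Now \eqref{E:step} gives $S_r(f,g)=O(m^{-r})$ for all pairs $(f,g)$.
\end{proof}

\section{The Berezin-Toeplitz star-product and its classifying form}
\label{S:id}

\begin{theorem}\label{T:id}
The conditions \eqref{E:bt} are satisfied by exactly one sequence of
bilinear operators on $C^\infty(M)$, namely the coefficients of
$\star'$. Thus the Berezin-Toeplitz star-product exists and equals
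$\star'$. It is differential, and its opposite is the star-product with
separation of variables whose classifying form is
$-(1/\nu)\omega_{-1}+\omega_{can}$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{T:prod} only uniqueness remains. Suppose that
$(C'_j)$ also satisfies \eqref{E:bt} and that $C'_j=C_j$ for $j<r$,
where $r\geq0$. Put $u=C'_r(f,g)-C_r(f,g)$. Subtracting the two
estimates of order $r+1$ gives $\|\T_u\|=O(1/m)$. By
Theorem~\ref{T:central}, $u(x)=\lim_m\sigma(\T_u)(x)=0$ for every $x$.
Hence $C'_r=C_r$.
\end{proof}

The characteristic class, first computed by Hawkins \cite{Haw}, now
follows by the same formal step as in \cite{KS}. Let
$\varepsilon=[\omega_{can}]$. By \cite{Kar2}, with the signs as
corrected in \cite[Section 2]{KS}, a star-product with separation of
variables and classifying form $\gamma$ has the class
$(1/i)([\gamma]-\varepsilon/2)$. Passing to the opposite product changes
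the sign of the class. Therefore
\[
cl(\star^{BT})=-\frac1i\Bigl([\tilde\omega]-\frac\varepsilon2\Bigr)
=\frac1i\Bigl(\frac1\nu[\omega_{-1}]-\frac\varepsilon2\Bigr).
\]

\begin{remark}
The proofs of Theorems \ref{T:prod}, \ref{T:central} and \ref{T:id} do
not use that $\Omega$ is the symplectic volume. If the scalar product is
defined by any smooth positive volume $e^\theta d\lambda$, then
\eqref{E:hor} still holds, because its left-hand side is the distance
from $u$ to $H_m$ and the norms change by bounded factors. The three
theorems remain true with $-i\p\db\theta$ in place of $\omega_{can}$. In
each case the logarithm of the weight in the scalar product, with $1/m$
replaced by $\nu$, is a potential of the classifying form.
\end{remark}

\end{document}
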